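\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bD{\mathbb D}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fg{\mathfrak g}
\def\fl{\mathfrak l}
\def\ft{\mathfrak t}
\def\la{\lambda}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\lan{\langle}
\def\ran{\rangle}
\def\de{\partial}
\def\w{\mathsf w}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}

\title[Hypoellipticity on homogeneous vector bundles]{Hypoelliptic invariant operators\\ on homogeneous vector bundles}
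\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact Gelfand pair $(G,K)$ and a finite dimensional representation $\tau$ of $K$, we determine which $G$-invariant differential operators on the bundle $E_\tau$ over $G/K$ are hypoelliptic, in the local sense. No restriction is placed on the order, the characteristic set or the loss of derivatives. The criterion consists of a polynomial lower bound on the spectrum and of the absence of complex zeros of the symbol within logarithmic distance from it, in certain directions. These directions are read off from the orbits on which highest weight vectors concentrate.

For tori this is H\"ormander's theorem. We make the criterion explicit for bundles over compact symmetric spaces and for the complex spheres, and show by an example that the logarithmic scale cannot be avoided.
\end{abstract}

\maketitle

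\section*{Introduction}

Let $(G,K)$ be a Gelfand pair and $\bD(E_\tau)$ the algebra of invariant differential operators on a homogeneous bundle $E_\tau$ over $G/K$. When $(G,K,\tau)$ is a commutative triple, Ricci and Samanta \cite{RS} use this algebra to embed the spectrum $\Sigma_\tau$ in a Euclidean space, in such a way that each $D\in\bD(E_\tau)$ becomes a polynomial. Their motivation is the problem of recognizing properties of a kernel from the regularity of its spherical transform. A basic case is the kernel whose transform is the reciprocal of the polynomial of $D$. To ask if this is a distribution which is smooth away from the origin is to ask if $D$ is hypoelliptic.

On $\bR^n$ the answer is H\"ormander's theorem \cite{H1}: $P(\de)$ is hypoelliptic if and only if the distance from a real point $\xi$ to the complex zeros of the symbol tends to infinity with $\xi$. Godin \cite{Go} has studied the question on certain symmetric spaces. On non-symmetric spaces the situation is different. On the Heisenberg group, for instance, the Kohn Laplacian on functions is not hypoelliptic, but becomes so after adding any nonzero constant \cite{St}. Representation theory gives necessary and sufficient conditions for homogeneous operators on graded groups \cite{HN} and for maximal hypoellipticity \cite{AMY}. Operators which lose many derivatives have been treated under hypotheses on their structure or on their characteristic set \cite{He,Ko,PP}. On compact homogeneous spaces, the weaker property of \emph{global} hypoellipticity is characterized by a lower bound on the spectrum, see \cite{GW} and, for bundles, \cite{CK}. For the local property a sufficient condition on compact groups is given in \cite{RTW}. We do not know of an earlier characterization, even for the $U(d)$-invariant scalar operators on $S^{2d-1}$.

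In this paper we solve the problem for all compact Gelfand pairs and all homogeneous bundles over them, whether or not $\bD(E_\tau)$ is commutative. By \cite{RS}, this includes every commutative triple with $G$ compact and connected.

The answer has the following form. Along a suitable sequence of weights $\la\to\infty$, the highest weight functions on $G/K$ concentrate on one orbit $\Omega$ of a Levi subgroup $L$. The roots of $L$ are those on which $\la$ is $O(\log|\la|)$. Let $\fc$ be the span of the highest weights of $L$ in $L^2(\Omega)$. We prove in Theorem \ref{main} that \emph{$D$ is hypoelliptic if and only if the determinant of its symbol has a polynomial lower bound on $\Sigma_\tau$ and, along every such sequence, has no zeros at distance $O(\log|\la|)$ in the complex directions $\fc_\bC$}. In the directions transverse to $\fc$ only the points of the spectrum matter, so the criterion contains Diophantine conditions.

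Sections \ref{sect:symbol} and \ref{sect:local} contain preliminaries. In Section \ref{sect:criterion} we construct $\Omega$ and state the theorem. In Section \ref{sect:mult} we show that localizing a section in space spreads its spectrum essentially along $\fc$. In Section \ref{sect:orbit} we prove that highest weight functions on $\Omega$ are approximated by rational highest weight functions on $G/K$. Complex powers of the latter replace the exponential solutions of the Euclidean theory, and give necessity in Section \ref{sect:nec}. Sufficiency is proved in Section \ref{sect:suff}, by Taylor approximation along $\fc$ and interpolation across it.

Logarithmic zero-free regions and cutoffs depending on the frequency go back to Ehrenpreis's work on convolution equations \cite{E}. The use of the Casimir operator in Proposition \ref{orbit} is borrowed from the theory of translation functors and extremal projectors.

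In Section \ref{sect:cases} we treat symmetric spaces and complex spheres. Finally, in Section \ref{sect:example}, we give operators on $S^3\times S^3$ whose hypoellipticity is decided exactly at the logarithmic scale. Our proof uses compactness of $G$ throughout. It does not cover the Heisenberg triples of \cite{RS}.

\section{The symbol of an invariant operator}\label{sect:symbol}

Let $G$ be a compact connected Lie group, $(G,K)$ a Gelfand pair, $M=G/K$, and $\tau$ a finite dimensional unitary representation of $K$. An operator $D\in\bD(E_\tau)$ is \emph{hypoelliptic} if a distributional section $u$ is smooth on every open set on which $Du$ is smooth.

Passing to a finite cover, we assume that $G$ is the product of a torus and a simply connected group. We fix an invariant inner product on $\fg$, and give $M$ the quotient metric and the invariant probability measure. We also fix a maximal torus $T$ and a positive system, with Borel subgroup $B\subset G_\bC$, Weyl group $W$ and half sum of positive roots $\rho$. Weights are real linear forms on $\ft$, and $\w\cdot\xi=\w(\xi+\rho)-\rho$. The Casimir operator acts on the irreducible module $V_\mu$ by $c(\mu)=\lan\mu,\mu+2\rho\ran$.

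Let $\cH_\mu\subset L^2(E_\tau)$ be the isotypic component of type $V_\mu$ and $\cF_\mu$ its space of highest weight vectors. We set
$$
\Sigma_\tau=\{\mu:\cF_\mu\ne0\},\qquad \widehat D(\mu)=D_{|\cF_\mu}.
$$
For trivial $\tau$ the spectrum is a monoid $\Gamma$. Let $\Lambda$ be the lattice and $\fa$ the real vector space spanned by $\Gamma$. For $\la\in\Gamma$ we regard $V_\la$ as a subspace of $L^2(M)$, with unit highest weight vector $v_\la$.

The $G$-finite sections of $E_\tau$ are the regular sections of an algebraic bundle on the smooth affine variety $X=G_\bC/K_\bC$, and $D$ is an algebraic differential operator. Since $\bC[X]$ is multiplicity free, $B$ has an open orbit $X^\circ$ \cite{VK}. It meets $M$ in a dense open set. Fix $x^\circ\in M\cap X^\circ$. As $X$ is affine, every rational $B$-eigenfunction is a quotient of regular ones. So these functions are the multiples of the functions $\Delta^\nu$, $\nu\in\Lambda$, of weight $\nu$ and with $\Delta^\nu(x^\circ)=1$.

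Let $X_j$ be the prime divisors contained in $X\setminus X^\circ$, and let $o_j$ denote the order along $X_j$. The map $\nu\mapsto o_j(\Delta^\nu)$ extends to a linear form $o_j$ on $\fa$, and
$$
\Gamma=\{\nu\in\Lambda:o_j(\nu)\ge0\text{ for all }j\}.
$$
The ideal of $X\setminus X^\circ$ contains a $B$-eigenfunction, so there is $\omega\in\Gamma$ with $o_j(\omega)>0$ for all $j$.

\begin{lemma}\label{symbol}
There are finitely many weights $\mu_a$, incongruent modulo $\Lambda$, and finite dimensional spaces $\cR_a$ of rational sections, such that $\Sigma_\tau\subset\bigcup_a(\mu_a+\Gamma)$ and
$$
\cF_{\mu_a+\la}=\{\Delta^\la s:\ s\in\cR_a,\ o_j(s)\ge-o_j(\la)\text{ for all }j\}.
$$
For $D\in\bD(E_\tau)$ there are polynomial maps $P_a:\fa_\bC\to\textup{End}(\cR_a)$ with
$$
D(\Delta^\la s)=\Delta^\la P_a(\la)s,\qquad \la\in\Lambda,\ s\in\cR_a.
$$
\end{lemma}

\begin{proof}
A rational $B$-eigensection of weight $\mu$ is determined by its value at $x^\circ$, which is an eigenvector of the stabilizer $B_{x^\circ}$. Two weights with the same restriction to $B_{x^\circ}$ are congruent modulo $\Lambda$. Hence only finitely many classes occur. Choose representatives $\mu_a$, and let $\cR_a$ consist of the rational $B$-eigensections of weight $\mu_a$. A rational section is regular when it has no pole along any divisor, and this gives the formula for $\cF_{\mu_a+\la}$. Each $o_j$ takes finitely many values on $\cR_a\setminus\{0\}$. Subtracting a large multiple of $\omega$ from $\mu_a$, we obtain the inclusion. Finally, $D(\Delta^\la s)(x^\circ)$ is a polynomial in $\la$ by Leibniz's rule.
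\end{proof}

We fix a power $\sigma$ of $\Delta^\omega$ such that $\sigma s$ is regular for all $a$ and all $s\in\cR_a$.

Let $\fc\subset\fa$ be a subspace spanned by elements of $\Lambda$. For $\la\in\Gamma$ set
$$
\cR_a(\la,\fc)=\{s\in\cR_a:\ o_j(s)\ge-o_j(\la)\text{ for all $j$ such that $o_j=0$ on $\fc$}\}.
$$
This space does not change if we add to $\la$ an element of $\fc\cap\Lambda$. Since $D$ creates no poles, it is invariant under $P_a(\la+z)$ for $z\in\fc\cap\Lambda$, hence for all $z\in\fc_\bC$. We define
\begin{equation}\label{det}
d_a(\la,\fc;z)=\det\big(P_a(\la+z)_{|\cR_a(\la,\fc)}\big),\qquad z\in\fc_\bC,
\end{equation}
with the value $1$ if the space is zero. These polynomials have bounded degree.

For a commutative triple $\dim\cR_a=1$. In this case, for $\mu_a+\la\in\Sigma_\tau$, the number $P_a(\la)$ is the eigenvalue of $D$, and $d_a(\la,\fc;z)=P_a(\la+z)$.

\section{Two local estimates}\label{sect:local}

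We say that a section has \emph{degree} at most $k$ if it lies in $\bigoplus_{|\mu|\le k}\cH_\mu$. Functions of finite degree are called \emph{polynomials}. Multiplication by a polynomial of degree $k$ maps $\cH_\mu$ into $\bigoplus_{|\mu'-\mu|\le k}\cH_{\mu'}$. If $u$ has degree at most $k$, then $\|u\|_\infty\le C(1+k)^C\|u\|_2$, and Bernstein's inequality gives $\|Yu\|_\infty\le k|Y|\,\|u\|_\infty$ for $Y\in\fg$.

\begin{lemma}\label{local}
Let $U'\Subset U\subset M$ be open and let $\psi\neq0$ be a function or section of finite degree. For every $m$ there is $b$ such that, for all $N$, all large $R$ and all functions or sections $u$ of degree at most $R$,
$$
\|u\|_{C^m(U')}\le C_N\Big(R^b\big\|\,|\psi|\,|u|\,\big\|_{L^2(U)}+R^{-N}\|u\|_2\Big).
$$
The estimate is uniform for $\psi$ of bounded degree and unit norm.
\end{lemma}

\begin{proof}
Consider a ball of radius $R^{-2}$ centered in $U'$, in a local trivialization. On this ball, $u$ differs in $C^m$ from its Taylor polynomial $p$ of order $J$ by $O(R^{C+2m-J})\|u\|_2$. By analyticity and compactness, there is $m_0$ such that the Taylor polynomials of $\psi$ of order $m_0$ are bounded away from zero. Rescaling the ball and comparing norms in finite dimensional spaces, we see that the $L^2$ norm of $|\psi||p|$ on it is at least $c_JR^{-2m_0-\dim M}\sup|p|$. Also $\|p\|_{C^m}\le C_JR^{2m}\sup|p|$ there. It remains to take $J$ large.
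\end{proof}

An operator has \emph{propagation} at most $\eps$ if it enlarges supports by at most $\eps$. A bounded function on a Euclidean space has \emph{type} $\eps$ if its Fourier transform is supported in the closed ball of radius $\eps$. The next lemma is one half of the Paley--Wiener theorem for central functions \cite{Gon}.

\begin{lemma}\label{PW}
Let $g$ be a bounded function of type $\eps$ on $\ft^*$, with $g(\w\cdot\xi)=g(\xi)$ for $\w\in W$. The operator which is multiplication by $g(\mu)$ on each $\cH_\mu$ has propagation at most $\eps$.
\end{lemma}

\begin{proof}
Assume first that $g$ is a Schwartz function. The operator is the action of the central function $\sum_\mu g(\mu)\dim V_\mu\,\overline{\chi_\mu}$. By Weyl's formulas, its restriction to $T$, multiplied by the Weyl denominator, is a constant times
$$
\sum_\xi g(\xi-\rho)\prod_{\alpha>0}\lan\xi,\alpha\ran\,e^{-i\xi},
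$$
the sum being over all weights. By Poisson summation this is supported within distance $\eps$ from the identity. The general case follows by multiplying $g$ by invariant Schwartz functions of small type which tend to $1$.
\end{proof}

\section{Concentration of highest weight vectors. The criterion}\label{sect:criterion}

\begin{definition}
A sequence $\la_n\to\infty$ in $\Gamma$ is \emph{admissible} if the measures $|v_{\la_n}|^2dx$ converge weakly and, for each simple root $\alpha$, the ratio $\lan\la_n,\alpha^\vee\ran/\log|\la_n|$ is either bounded or tends to infinity.
\end{definition}

Every sequence tending to infinity in $\Gamma$ has an admissible subsequence. Given an admissible sequence, let $I$ be the set of simple roots for which the ratio is bounded, and $L\supset T$ the corresponding compact Levi subgroup. We usually drop the index $n$ and write
$$
v=v_\la,\qquad R=|\la|,\qquad t=\log R,\qquad \gamma=\min\Big(R,\ \min_{\alpha\notin I}\lan\la,\alpha^\vee\ran\Big),
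$$
with $\alpha$ simple. Thus $\gamma/t\to\infty$. A quantity is \emph{negligible} if it is $O(R^{-N})$ for every $N$. Inequalities are meant for large $n$. Statements about objects of size $O(t)$ refer to arbitrary sequences of such objects. They are therefore uniform over objects of size at most $At$, for each fixed $A$.

\begin{proposition}\label{orbit}
An admissible sequence determines a unique $L$-orbit $\Omega\subset M$ with the following property. Let $\la'\in\Gamma$, $\la'=\la+O(t)$, and let $u$ be $v_{\la'}$ or a unit vector in $\cF_{\mu_a+\la'}$. Then $u$ is uniformly negligible outside every neighborhood of $\Omega$.
\end{proposition}

\begin{proof}
Let $e_\alpha$ be a unit highest weight vector of the fundamental representation attached to the simple root $\alpha$. Then
$$
|\lan gv,v\ran|=\prod_\alpha|\lan ge_\alpha,e_\alpha\ran|^{\lan\la,\alpha^\vee\ran},
$$
and $L$ is the common stabilizer of the lines $\bC e_\alpha$, $\alpha\notin I$. So $|\lan gv,v\ran|\le e^{-c\gamma}$ outside a neighborhood of $L$, with $c>0$ depending on the neighborhood. As $V_\la$ occurs once in $L^2(M)$, Schur's relations give
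$$
\lan\ph,v\ran\lan v,\ph'\ran=\dim V_\la\int_G\lan g\ph,\ph'\ran\,\overline{\lan gv,v\ran}\,dg .
$$
Let $x$ be in the support of the limit measure, $\Omega=Lx$, and $U$ a neighborhood of $\Omega$. Take for $\ph$ the restriction of $v$ to a small ball around $x$, and for $\ph'$ its restriction to $M\setminus U$. Then $\lan g\ph,\ph'\ran=0$ for $g$ near $L$, and $\|\ph\|_2$ is bounded below. Hence $\|\ph'\|_2$ is negligible. By Lemma \ref{local}, the statement holds for $u=v$.

To treat $v_{\la'}$, let $f$ be an $L$-invariant polynomial and $E_\la=\int f|v_\la|^2$. We claim that $E_{\la'}-E_\la\to0$. The function $fv_\la$ is a highest weight vector for $L$ of weight $\la$. So its components lie in $V_\la$ and in the $V_{\la+\beta}$, where $\beta$ runs over a finite set depending only on $f$ and $L$. Each $\beta$ is a sum of simple roots, not all in $I$. Therefore, for all $\la\in\Gamma$,
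$$
E_\la\Delta^\la=\prod_\beta\frac{c(\la+\beta)-\mathrm{Cas}}{c(\la+\beta)-c(\la)}\,(f\Delta^\la).
$$
Evaluation at $x^\circ$ gives $E_\la=q(\la)/q_0(\la)$, where $q$ is a polynomial and $q_0(\la)=\prod_\beta(2\lan\la+\rho,\beta\ran+|\beta|^2)$. Along our sequence each factor of $q_0$ is at least $c\gamma$. Hence $q_0(\la+ty)/q_0(\la)\to1$ uniformly for bounded $y$.

It follows that the polynomials $y\mapsto q(\la+ty)/q_0(\la)$, of bounded degree, are bounded by $\|f\|_\infty+o(1)$ on bounded parts of $t^{-1}\Gamma$. They form a precompact family, and each limit is bounded on an open cone of $\fa$, hence constant. This proves the claim when $\la'-\la\in\Gamma$. In general we compare both $\la$ and $\la'$ with $\la+\lceil Ct\rceil\omega$.

Invariant polynomials separate the $L$-orbits. So every weak limit of $|v_{\la'}|^2dx$ is supported on $\Omega$, and the first part of the proof applies to $v_{\la'}$.

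Finally let $u=v_{\la'}s$ have unit norm, with $s\in\cR_a$. Lemma \ref{local}, applied on $M$ with $\psi$ proportional to $\sigma s$, shows that $\|\sigma s\|_\infty\le R^C$. Thus $\sigma u$ is negligible away from $\Omega$. The same lemma with $\psi=\sigma$ gives the conclusion.
\end{proof}

\begin{definition}
The \emph{Cartan space} $\fc$ of an admissible sequence is the real span of the highest weights of $L$ in $L^2(\Omega)$.
\end{definition}

By Proposition \ref{orbit}, admissible sequences which differ by $O(t)$ have the same $L$, $\Omega$ and $\fc$. The following fact will be proved in Section \ref{sect:orbit}.

\begin{proposition}\label{basis}
The space $\fc$ has a basis $\nu_1,\dots,\nu_r$ of highest weights of $L$ in $L^2(\Omega)$ which belong to $\Lambda$. If $o_j(\nu_i)<0$ for some $i$, then $o_j(\la)/t\to\infty$.
\end{proposition}

In particular \eqref{det} makes sense for $\fc$. Write $b\nu=\sum b_i\nu_i$. By Lemma \ref{symbol} and Proposition \ref{basis} there is an integer $m_*$ such that, if $\la'\in\Gamma$, $\la'=\la+O(t)$, and the integers $b_i$ satisfy $m_*\le b_i=O(t)$, then
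\begin{equation}\label{full}
\la'+b\nu\in\Gamma,\qquad \cF_{\mu_a+\la'+b\nu}=\Delta^{\la'+b\nu}\,\cR_a(\la',\fc).
\end{equation}
Indeed, $o_j(\la'+b\nu)\ge m_*$ whenever $o_j$ does not vanish on $\fc$. At these points $d_a(\la',\fc;b\nu)=\det\widehat D(\mu_a+\la'+b\nu)$.

\begin{theorem}\label{main}
Let $(G,K)$ be a Gelfand pair with $G$ compact and connected. An operator $D\in\bD(E_\tau)$ is hypoelliptic if and only if the following two conditions hold.
\begin{enumerate}
\item[\rm(a)] There is $N$ such that $|\det\widehat D(\mu)|\ge|\mu|^{-N}$ for all but finitely many $\mu\in\Sigma_\tau$.
\item[\rm(b)] For every admissible sequence $(\la_n)$, with Cartan space $\fc$, and every $a$,
$$
\frac{\inf\{|z|:\ z\in\fc_\bC,\ d_a(\la_n,\fc;z)=0\}}{\log|\la_n|}\longrightarrow\infty .
$$
\end{enumerate}
\end{theorem}

The infimum of the empty set is $+\infty$. The proof occupies Sections \ref{sect:mult}--\ref{sect:suff}.

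\begin{corollary}
If $D\in\bD(E_\tau)$ is hypoelliptic, so is its adjoint $D^*$.
\end{corollary}

\begin{proof}
We have $\widehat{D^*}(\mu)=\widehat D(\mu)^*$. By \eqref{full}, the polynomial \eqref{det} of $D^*$ is $\overline{d_a(\la,\fc;\bar z)}$ for large $n$.
\end{proof}

\section{Multiplication by polynomials of logarithmic degree}\label{sect:mult}

Fix an admissible sequence. Let $Y\in\ft$ satisfy $\alpha(Y)=0$ for $\alpha\in I$ and $\alpha(Y)=1$ for the other simple roots. A vector of weight $\beta$ in a copy of $V_{\mu'}$ is said to have \emph{depth} $(\mu'-\beta)(Y)$. The vectors of depth $d$ in $V_{\mu'}$ form an $L$-module, which is irreducible for $d=0$. They are obtained from those of depth $0$ by applying at most $d$ negative root vectors not in $\fl_\bC$. So the highest weights of this $L$-module lie within $Cd$ from $\mu'$. We set
$$
J=\Big\lceil t\big/\sqrt{\log(\gamma/t)}\,\Big\rceil .
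$$
Then $J\to\infty$, $J=o(t)$, and $(t/\gamma)^{cJ}$ is negligible for every $c>0$.

In this section $\mu=\mu_a+\la$. The trivial bundle, with $\mu=\la$, is included.

\begin{lemma}\label{depth}
Let $u\in\cF_\mu$ be a unit vector and $f$ a polynomial of degree $O(t)$ with $\|f\|_\infty\le1$. The part of $fu$ of depth greater than $J$ has negligible norm.
\end{lemma}

\begin{proof}
The components of $fu$ lie in spaces $\cH_{\mu'}$ with $\mu'=\mu+O(t)$ and have depth $O(t)$. Let $X_\alpha$ be normalized root vectors for the positive roots which are not roots of $L$. The operator $2\sum X_\alpha^*X_\alpha$ commutes with $L$. On an $L$-type $\eta$ of $V_{\mu'}$ it is the scalar
$$
c(\mu')-c(\eta)=\sum_{\beta\text{ simple}}n_\beta\lan\beta,\mu'+\eta+2\rho\ran,\qquad\text{where }\mu'-\eta=\sum n_\beta\beta.
$$
The depth is $d=\sum_{\beta\notin I}n_\beta$. The terms with $\beta\in I$ are nonnegative. For $\beta\notin I$ we have $\lan\beta,\eta\ran\ge\lan\beta,\mu'\ran-n_\beta|\beta|^2$. Hence, for $w\in\cH_{\mu'}$ of depth $d=O(t)$,
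$$
\sum_\alpha\|X_\alpha w\|^2\ge c\gamma d\,\|w\|^2 .
$$
Each $X_\alpha$ lowers the depth by the bounded amount $\alpha(Y)$, and vectors of different depths are orthogonal. We iterate this inequality $m=\lfloor c'J\rfloor$ times, with $c'$ small. If $w$ is the part of $fu$ of depth greater than $J$, we obtain
$$
(c\gamma J/2)^m\|w\|^2\le\sum\|X_{\alpha_1}\cdots X_{\alpha_m}(fu)\|^2\le(Ct)^{2m}.
$$
The last step uses $X_\alpha u=0$ and Bernstein's inequality. By the choice of $J$, $\|w\|$ is negligible.
\end{proof}

\begin{proposition}\label{range}
There is a constant $C_1$, depending only on the admissible sequence and on the bundle, with the following property. If $u\in\cH_\mu$ is a unit vector and $f$ is a polynomial of degree $O(t)$ with $\|f\|_\infty\le1$, then the projection of $fu$ on
$$
\bigoplus_{\dist(\mu'-\mu,\fc)>C_1t}\cH_{\mu'}
$$
is negligible.
\end{proposition}

It is essential that $C_1$ does not depend on the constant in the bound for the degree of $f$.

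\begin{proof}
By Schur's relations, $u$ is a superposition of translates of unit vectors of $\cF_\mu$, of total mass at most $R^C$. Translations preserve the hypotheses on $f$. So we may assume that $u\in\cF_\mu$.

Decompose $f=\sum f_\eta$ into $L$-types. The number of terms and their sup norms are $O(t^C)$. Suppose that $f_\eta$ vanishes on $\Omega$ to order exactly $m$. Its $m$-th normal derivative is a nonzero section of the $m$-th symmetric power of the conormal bundle of $\Omega$. This bundle embeds equivariantly in $\Omega\times S^m\fg_\bC^*$. Hence $\eta$ occurs in $L^2(\Omega)\otimes S^m\fg_\bC^*$, and $\dist(\eta,\fc)\le Cm$.

If $\dist(\eta,\fc)>t$, it follows that $f_\eta$ vanishes on $\Omega$ to order at least $m=\lceil t/C\rceil$. By Taylor's formula and Bernstein's inequality,
$$
|f_\eta|\le t^C\,(C'\delta t)^m/m!
$$
within distance $\delta$ from $\Omega$. Given $N$, this is less than $R^{-N}$ if $\delta$ is small. Further from $\Omega$, $u$ is negligible. Thus $f_\eta u$ is negligible.

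Let $f_0$ be the sum of the other terms. The weights of the $L$-module generated by $u$ are within $C_0t$ from $\mu$, where $C_0$ depends only on the sequence. So the $L$-types of $f_0u$ are within $(C_0+1)t$ from $\mu+\fc$. By Lemma \ref{depth} we may disregard the components of depth greater than $J$. For the remaining ones, $\mu'$ is within $CJ=o(t)$ from such an $L$-type.
\end{proof}

\section{Highest weight functions on the limit orbit}\label{sect:orbit}

Let $\nu$ be a highest weight of $L$ in $L^2(\Omega)$. Restrictions of polynomials are dense in $L^2(\Omega)$. So there is a polynomial $h$ on $M$, not identically zero on $\Omega$, which is a highest weight vector for $L$ of weight $\nu$. Let $w_i$ be the component of $h^iv$ in $V_{\la+i\nu}$. It is a multiple of $v_{\la+i\nu}$, and is zero if $\la+i\nu\notin\Gamma$. Since $h^iv$ is a highest weight vector for $L$, $w_i$ is also its part of depth $0$.

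For $p(\zeta)=\sum p_i\zeta^i$ we set $\|p\|_1=\sum|p_i|$. We write $\sinc x=(\sin x)/x$.

\begin{lemma}\label{carrier}
There is $b$, depending only on $(G,K)$, such that, for every $\delta>0$, every $N$, every $p$ of degree $O(t)$ and every $x\in M$,
$$
\Big|\sum_ip_iw_i(x)\Big|\le R^b\sup_{|\zeta-h(x)|\le\delta}|p(\zeta)|+R^{-N}\|p\|_1 .
$$
\end{lemma}

\begin{proof}
For small $\eps>0$ let
$$
\ph(d)=\prod_{i=1}^J\Big(1-\frac di\Big)\,\sinc\Big(\frac{\eps d}J\Big)^{2J}.
$$
This function has type $2\eps$, equals $1$ at $0$, vanishes at $1,\dots,J$, and satisfies $|\ph(d)|\le C_\eps^J\min(1,(J/|d|)^J)$. Let $W_L$ be the Weyl group of $L$. Let $\Phi$ act on the vectors of weight $\beta$ in $V_{\la'}$ as the scalar
$$
\frac1{|W_L|}\sum_{\w\in W}\ph\big((\w\cdot\la'-\beta)(Y)\big).
$$
Its norm on $L^2(M)$ is $e^{o(t)}$. By Fourier inversion, $\Phi$ is a superposition, over $|\theta|\le2\eps$, of translations by $\exp(-\theta Y)$ composed with the multipliers $\sum_\w e^{i\theta(\w\cdot\la')(Y)}$. By Lemma \ref{PW} it has propagation at most $C\eps$.

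Suppose that $\la'=\la+O(t)$ and that the depth $d=(\la'-\beta)(Y)$ is $O(t)$. For $\w\in W_L$ the argument of $\ph$ is $d$. For $\w\notin W_L$ it is at most $-\gamma/2$. Indeed, a reduced expression of $\w$ contains a simple reflection not in $W_L$, and the first of these contributes at least $\gamma-O(t)$ to $(\la'-\w\cdot\la')(Y)$, while all other contributions are nonnegative. So the terms with $\w\notin W_L$ are negligible. By Lemma \ref{depth}, $\Phi(h^iv)-w_i$ is negligible for $i=O(t)$.

On the ball of radius $\eps$ around $x$, the function $\Phi(p(h)v)$ depends only on the values of $p(h)v$ within distance $(C+1)\eps$ from $x$. There $|h-h(x)|\le\delta$, if $\eps$ is small. This gives the estimate for the $L^2$ norm on that ball. The pointwise estimate follows from Lemma \ref{local}.
\end{proof}

We prove Proposition \ref{basis} together with the following statement, in which $h_i$ is a polynomial associated to $\nu_i$ as above.

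\begin{proposition}\label{rational}
After passing to a subsequence and multiplying the $h_i$ by constants, there are points $x_n\in M\cap X^\circ$, converging to a point $x_\infty$, such that
$$
h_i(x_\infty)=1,\qquad |v(x_n)|\ge R^{-C},
$$
and such that the functions $Z_i=\Delta^{\nu_i}/\Delta^{\nu_i}(x_n)$ have the following properties, for $b\in\bN^r$ with $|b|=O(t)$:
\begin{enumerate}
\item[\rm(i)] $|Z^bv|\le R^{O(1)}$ on $M\cap X^\circ$;
\item[\rm(ii)] for every $\eta>0$, $Z^bv$ is uniformly negligible on
$$
\cS_\eta=\{x\in M\cap X^\circ:\ |Z_i(x)-h_i(x)|\ge\eta\text{ for some }i\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Propositions \ref{basis} and \ref{rational}]
Start from any basis $\nu_1,\dots,\nu_r$ of $\fc$ consisting of highest weights of $L$ in $L^2(\Omega)$.

\emph{The base points.} Let $|v|$ attain its maximum at $y_n$. We may assume that $y_n\to y\in\Omega$. Since $\Omega$ is a connected analytic manifold, there is $Y'\in\fl$ such that no $h_i$ vanishes at $\exp(\theta Y')y$, for $\theta$ in a small closed interval around $1$. Up to a unimodular factor, $\theta\mapsto v(\exp(\theta Y')y_n)$ is an exponential sum with frequencies $O(t)$. It is bounded by $R^C$ on $\bR$, hence by a larger power of $R$ on the disc $|\theta|\le3$. Its modulus at $0$ is at least $1$. By the two-constants theorem its modulus is at least $R^{-C}$ somewhere in the interval. This gives $x_n$ and, along a subsequence, $x_\infty$. We normalize $h_i(x_\infty)=1$.

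Now fix one of the pairs $(\nu_i,h_i)$ and call it $(\nu,h)$. Set
$$
c_i=w_i(x_n)/v(x_n),\qquad \ell(p)=\sum_ip_ic_i .
$$
Then $\ell(1)=1$. By Lemma \ref{carrier}, for $p$ of degree $O(t)$ and all $\delta$ and $N$,
\begin{equation}\label{ell}
|\ell(p)|\le R^C\sup_{|\zeta-1|\le\delta}|p(\zeta)|+R^{-N}\|p\|_1,
\end{equation}
with $C$ independent of $\delta$.

\emph{The weights.} Let $A>0$, $k=\lceil At\rceil$, and let $q$ be the Taylor polynomial of $\zeta^{-k}$ at $1$ of degree $k-1$. Then $p=1-\zeta^kq$ is divisible by $(\zeta-1)^k$. With an absolute constant $C_*$, we have $\|p\|_1\le C_*^k$ and $|p|\le(C_*\delta)^k$ for $|\zeta-1|\le\delta$. For small $\delta$, \eqref{ell} gives $|\ell(\zeta^kq)|\ge1/2$. Hence
\begin{equation}\label{ci}
|c_i|\ge R^{-O(1)}\qquad\text{for some $i$ with }k\le i<2k .
\end{equation}
In particular $\la+i\nu\in\Gamma$. So a positive multiple of $\nu$ lies in $\Lambda$. Moreover, if $o_j(\nu)<0$, then $o_j(\la)\ge At|o_j(\nu)|$. Since $A$ is arbitrary and the argument applies to every subsequence, Proposition \ref{basis} follows after replacing each $h$ by a power.

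From now on $\nu\in\Lambda$, so that $w_i=c_iZ^iv$. As $\|w_i\|_\infty\le R^{O(1)}$, the index $i$ in \eqref{ci} satisfies $|Z^iv|\le R^{O(1)}$. Also $|Z^bv|\le|v|+|Z^iv|$ for $0\le b\le k$. This proves (i) for powers of a single $Z$.

\emph{Comparison of $Z$ and $h$.} Fix $N_0$ and $\eta$. Suppose that, for infinitely many $n$, there is $x\in M\cap X^\circ$ such that $|v(x)|\ge R^{-N_0}$ and the numbers $z=Z(x)$, $z'=h(x)$ satisfy $|z-z'|\ge\eta$. Since $h$ is bounded, $|z-z'|\ge c_\eta(1+|z|)$. With $k=\lceil t\rceil$, write
$$
1=\frac1{(z-z')^{2k}}\sum_{i=0}^{2k}\binom{2k}i(z\zeta-z')^i(z-z\zeta)^{2k-i}=p(\zeta)+\tilde p(z\zeta),
$$
where $p$ collects the terms with $i\le k$. Then $\|p\|_1,\|\tilde p\|_1\le C_\eta^k$, and
$$
\sup_{|\zeta-1|\le\delta}|p(\zeta)|\le(C_\eta\delta)^k,\qquad \sup_{|\zeta-z'|\le\delta}|\tilde p(\zeta)|\le(C_\eta\delta)^k .
$$
Applying $\ell$ we obtain
$$
1=\ell(p)+v(x)^{-1}\sum_i\tilde p_iw_i(x).
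$$
If $\delta$ is small, both terms tend to $0$, by \eqref{ell} and Lemma \ref{carrier}. This contradiction proves (ii) for $b=0$.

The general cases of (i) and (ii) follow from the identity
$$
|Z^bv|^2=|v|\prod_{i=1}^r|Z_i^{2rb_i}v|^{1/r}.\qedhere
$$
\end{proof}

\section{Necessity of the conditions}\label{sect:nec}

Assume that $D$ is hypoelliptic. By the closed graph theorem there is $m$ such that $\|u\|_{H^1}\le C(\|Du\|_{H^m}+\|u\|_2)$. For large $\mu$ and $u\in\cF_\mu$ this gives $\|Du\|_2\ge|\mu|^{-m}\|u\|_2$. Since $\dim\cF_\mu$ is bounded, (a) follows.

In the same way, given balls $U''\Subset U'$ and an integer $l$, there is $m$ such that
\begin{equation}\label{apriori}
\|u\|_{C^l(U'')}\le C\big(\|Du\|_{C^m(U')}+\|u\|_{C^0(U')}\big).
\end{equation}

Suppose that (b) fails. Along an admissible sequence we then have points $z=\sum z_i\nu_i\in\fc_\bC$ and unit vectors $s\in\cR_a(\la,\fc)$ with
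$$
|z|=O(t),\qquad P_a(\la+z)s=0 .
$$
We add $m_*\sum\nu_i$ to $\la$, subtract it from $z$, and pass to a subsequence. Then \eqref{full} holds for $\la'=\la$ and all $b\in\bN^r$ with $|b|=O(t)$, and we may assume the conclusions of Proposition \ref{rational}.

Let $k=\lceil At\rceil$, with $A$ large. In the rest of this section, exponents denoted by $C$ do not depend on $A$ or on $l$. Set
$$
p_i(\zeta)=\sum_{j=0}^k\binom{z_i}j(\zeta-1)^j .
$$
We have $|\binom{z_i}j|\le2^{|z_i|+j}$ and
$$
(\zeta\de_\zeta-z_i)p_i=(k-z_i)\binom{z_i}k(\zeta-1)^k .
$$
Hence, for $|\zeta-1|\le1/8$,
\begin{equation}\label{taylor}
R^{-C}\le|\zeta^{z_i}|\le R^C,\qquad |p_i-\zeta^{z_i}|+|(\zeta\de_\zeta-z_i)p_i|\le R^C4^{-k}.
\end{equation}
Write $\prod_ip_i(\zeta_i)=\sum_b\pi_b\zeta^b$. For a polynomial map $F:\fc_\bC\to\cR_a(\la,\fc)$, define
$$
u_F=v\sum_b\pi_bZ^bF(b\nu).
$$
By \eqref{full} this is a smooth section of degree $O(R)$. Let $u$ be the section obtained from the constant $F=s$. Choose a unit vector $Y'\in\ft$ with $\la(Y')=R$, and let $\de$ be the action of $-iY'$. Then
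$$
Du=u_{F_1},\qquad \de^lu-(\mu_a+\la+z)(Y')^l\,u=u_{F_2},
$$
where
$$
F_1(\xi)=P_a(\la+\xi)s,\qquad F_2(\xi)=\big((\mu_a+\la+\xi)(Y')^l-(\mu_a+\la+z)(Y')^l\big)s .
$$
Both vanish at $z$. So they are combinations of the functions $\xi_i-z_i$, with polynomial coefficients of size $R^C$ and $R^{C+l}$ respectively. Multiplying $\pi_b$ by $b_i$ corresponds to applying $\zeta_i\de_{\zeta_i}$.

Take $\eta=1/32$ and balls $U''\Subset U'\Subset U$ centered at $x_\infty$, with $|h_i-1|\le\eta$ on $U$. At the points of $U\cap X^\circ$ outside $\cS_\eta$ we have $|Z_i-1|\le1/16$. There \eqref{taylor} and Cauchy's estimates give
\begin{equation}\label{good}
R^{-C}|v|\,|\sigma s|\le|\sigma u|\le R^C,\quad |\sigma Du|\le R^C4^{-k},\quad|\sigma u_{F_2}|\le R^{C+l}4^{-k}.
\end{equation}
By Proposition \ref{rational}, $\sigma u$ and $\sigma Du$ are negligible on $\cS_\eta$ and bounded by $R^{O(1)}$ on $M$. We apply Lemma \ref{local} with $\psi=\sigma$, first on $M$ and then on $U$, and obtain
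\begin{equation}\label{upper}
\|u\|_{C^0(U')}\le R^C,\qquad \|Du\|_{C^m(U')}\le R^{C_m}4^{-k},
\end{equation}
with $C_m$ independent of $A$.

Next apply Lemma \ref{local} to $v$, with $\psi=\sigma s$. Since $|v(x_n)|\ge R^{-C}$, there is a point of $U''\cap X^\circ$ where $|v|\,|\sigma s|\ge R^{-C}$. It is not in $\cS_\eta$, because $v$ is negligible there. At this point \eqref{good} gives $|\sigma\de^lu|\ge R^{l-C}$, provided that $A$ is large. Thus
$$
\|u\|_{C^l(U'')}\ge R^{l-C}.
$$
Choose first $l$ large, then $m$ as in \eqref{apriori}, and then $A$ large. This inequality and \eqref{upper} contradict \eqref{apriori}. So (b) holds.

\section{Sufficiency of the conditions}\label{sect:suff}

Assume (a) and (b). We first invert $D$ on the part of the spectrum which is left by Proposition \ref{range}.

\begin{proposition}\label{inverse}
Fix an admissible sequence, $\mu=\mu_a+\la$, and $\eps>0$. There is $C_2$ such that, for every $A$, there are invariant operators $Q=\sum_iq_iD^i$ with the following properties. The number of terms depends only on the bundle. Each $q_i$ is a multiplier as in Lemma \ref{PW}, of type $\eps$ and bounded by $R^{C_2}$. The operator $1-QD$ has negligible norm on $\cH_{\mu'}$, for $\mu'$ in
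$$
S=\{\mu'\in\Sigma_\tau:\ |\mu'-\mu|\le At,\ \dist(\mu'-\mu,\fc)\le C_1t\}.
$$
\end{proposition}

\begin{proof}
Exponents denoted by $C$ do not depend on $A$.

\emph{The symbol along $\fc$.} Consider the polynomials $d_{a'}(\la',\fc;\cdot)$ with $\mu_{a'}+\la'\in S$. The distance from $0$ to their zeros, divided by $t$, tends to infinity uniformly. Otherwise we could extract from the $\la'$ an admissible sequence violating (b), since its Cartan space is again $\fc$. A polynomial of bounded degree without zeros in a ball varies by a bounded factor in the ball of half the radius. Moreover, by (a) and \eqref{full}, our polynomials have modulus at least $R^{-C}$ at $m_*\sum\nu_i$. So the same lower bound holds on a ball of radius much larger than $t$.

For $\xi\in\ft^*$, let $z(\xi)\in\bR^r$ be orthonormal coordinates of the projection of $\xi-\mu$ on $\fc$. Choose independent linear forms which are integral on weights and have common kernel $\fc$. Let $y(\xi)$ be the vector of their values at $\xi-\mu$. On $S$, the components of $y$ are integers of modulus at most some integer $m_1\le Ct$.

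Fix $p\in y(S)$. For each $a'$, the points $\mu_{a'}+\la'\in S$ with $y=p$ lie in one coset of $\fc\cap\Lambda$. On this coset, $\widehat D$ is a restriction of the polynomial matrix which appears in \eqref{det}. Take the product over $a'$ of the characteristic polynomials of these matrices, in an indeterminate $\zeta$, and divide it by its constant term. The result has the form $1-\zeta\sum_iF_{p,i}(z)\zeta^i$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
\sum_iF_{p,i}\big(z(\mu')\big)\widehat D(\mu')^{i+1}=1\qquad\text{for }\mu'\in S,\ y(\mu')=p .
\end{equation}
There is $\varrho\le R$, with $\varrho/t\to\infty$, such that all the $F_{p,i}$ are holomorphic and bounded by $R^C$ on the polydisc $|z_j|\le\varrho$.

\emph{Approximation along $\fc$.} Let $J'=\lceil t/\sqrt{\log(\varrho/t)}\,\rceil$ and $\kappa(z)=\prod_j\sinc(z_j/\varrho)^{J'}$. Define $\widetilde F_{p,i}$ as $\kappa$ times the Taylor polynomial of $F_{p,i}/\kappa$ at $0$, of degree $J'$ in each variable. By Cauchy's estimates, $\widetilde F_{p,i}$ is bounded on $\bR^r$ by $C^{J'}R^C\le R^{C+1}$. Its type is $O(J'/\varrho)=o(1)$. For $|z|\le At$, the difference $\widetilde F_{p,i}-F_{p,i}$ is at most $R^C(CAt/\varrho)^{J'}$, which is negligible.

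\emph{Interpolation across $\fc$.} For small $\eps'$, the function
$$
\vartheta(x)=\prod_{0<|j|\le2m_1}\Big(1-\frac xj\Big)\,\sinc\Big(\frac{\eps'x}{4m_1}\Big)^{4m_1}
$$
has type $\eps'$ and is bounded by $(C/\eps')^{4m_1}$. This is a power of $R$ independent of $A$. Set
$$
g(\xi,\zeta)=\sum_{p\in y(S)}\ \prod_j\vartheta\big(y_j(\xi)-p_j\big)\sum_i\widetilde F_{p,i}\big(z(\xi)\big)\zeta^i .
$$
At $\xi=\mu'\in S$ only the term with $p=y(\mu')$ survives. By \eqref{CH}, the matrix $1-\widehat D(\mu')g(\mu',\widehat D(\mu'))$ is negligible.

\emph{Symmetrization.} Define the $q_i$ by
$$
\prod_{\w\in W}\big(1-\zeta g(\w\cdot\xi,\zeta)\big)=1-\zeta\sum_iq_i(\xi)\zeta^i .
$$
They are invariant under $W$, have type $\eps$ if $\eps'$ is small, and are bounded by a power of $R$ independent of $A$. At $\xi=\mu'\in S$ and $\zeta=\widehat D(\mu')$, the factor with $\w=1$ is negligible and the others are bounded by powers of $R$.
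\end{proof}

We will use polynomial cutoffs. Given disjoint compact sets $F_0,F_1\subset M$, take a polynomial $\psi$ with $0\le\psi\le1$, $\psi\le1/3$ on $F_0$ and $\psi\ge2/3$ on $F_1$. Then
\begin{equation}\label{cutoff}
f=\sum_{i\ge k/2}\binom ki\psi^i(1-\psi)^{k-i}
\end{equation}
has degree $O(k)$ and values in $[0,1]$. By Hoeffding's inequality, $f\le e^{-ck}$ on $F_0$ and $1-f\le e^{-ck}$ on $F_1$, with $c=1/18$.

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $U_j$ be the ball of radius $j\eps$ around a given point. Let $u$ be a distributional section on $M$ such that $Du$ is smooth on $U_7$. It suffices to prove that $\chi u$ is smooth for real $\chi\in C_c^\infty(U_1)$.

Suppose not. Then $|\lan u,\chi u_n\ran|\ge|\mu_n|^{-N_0}$ for some $N_0$, some $\mu_n\to\infty$ and unit vectors $u_n\in\cH_{\mu_n}$. Let $f$ be the cutoff \eqref{cutoff} with $F_1=\overline U_1$, $F_0=M\setminus U_2$ and $k=\lceil A_0\log|\mu_n|\rceil$. By Lemma \ref{local}, replacing $\chi u_n$ by $f\chi u_n$ changes the pairing by at most $|\mu_n|^{C-cA_0}$, with $C$ independent of $A_0$. Since $\chi$ is smooth, the components of $\chi u_n$ in the $\cH_\mu$ with $|\mu-\mu_n|>|\mu_n|/2$ contribute less than any power of $|\mu_n|^{-1}$. The number of the other components is polynomial in $|\mu_n|$.

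Hence, if $A_0$ is large, there are weights $\mu$ with $|\mu|$ comparable to $|\mu_n|$, and unit vectors $u'\in\cH_\mu$, such that $|\lan u,fu'\ran|$ is bounded below by a power of $|\mu|$ independent of $A_0$. Along a subsequence, $\mu=\mu_a+\la$ with $\la$ admissible. In the usual notation,
$$
|\lan u,fu'\ran|\ge2R^{-N_1},
$$
with $N_1$ independent of $A_0$.

Let $f'$ be the cutoff with $F_1=\overline U_2$, $F_0=M\setminus U_3$ and $k=\lceil At\rceil$, where $A\ge A_0$. Set $w=f'fu'$. The polynomial $(1-f')f$ is $O(R^{-cA_0})$ on all of $M$. So, if $A_0$ was chosen large enough in terms of $N_1$ and the order of $u$,
\begin{equation}\label{lower}
|\lan u,w\ran|\ge R^{-N_1}\qquad\text{for every fixed }A\ge A_0 .
\end{equation}

The components of $w$ lie in spaces $\cH_{\mu'}$ with $|\mu'-\mu|\le A't$, for some $A'$. Take $Q$ as in Proposition \ref{inverse}, with $A'$ in place of $A$. Write $Du=\ph_0+\ph_1$, with $\ph_0$ smooth and $\ph_1$ supported outside $U_6$. Then
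$$
\lan u,w\ran=\lan u,(1-QD)^*w\ran+\lan\ph_0,Q^*w\ran+\lan\ph_1,Q^*w\ran .
$$
The first term is negligible, by Propositions \ref{range} and \ref{inverse}. The second is negligible, because $\ph_0$ is smooth while $Q^*w$ has norm $R^{O(1)}$ and only involves weights $\mu+O(t)$.

By Lemma \ref{PW}, $Q^*$ has propagation at most $\eps$. So in the third term we may multiply $w$ by a fixed smooth function which vanishes on $U_4$ and equals $1$ near $M\setminus U_5$. Since $f'\le R^{-cA}$ outside $U_3$, Lemma \ref{local} bounds this term by $R^{C+C_2-cA}$. Neither $C$ nor $C_2$ depends on $A$. For large $A$ this contradicts \eqref{lower}.
\end{proof}

\section{The cases of symmetric spaces and of complex spheres}\label{sect:cases}

The first corollary should be compared with the results of \cite{Go}.

\begin{corollary}
Let $G/K$ be a compact symmetric space. Then $D\in\bD(E_\tau)$ is hypoelliptic if and only if, for each $a$, the distance from $\xi$ to the zeros of $\det P_a$ in $\fa_\bC$ tends to infinity as $\xi\to\infty$ in the cone spanned by $\Gamma$.
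\end{corollary}

\begin{proof}
Let $\theta$ be the involution, which we may assume to lift to $G$. Choose $T$ maximally split, with a compatible positive system. For $\la\in\Gamma$, the function $g\mapsto\lan\theta(g)g^{-1}v_\la,v_\la\ran$ is a highest weight vector of weight $2\la$, right invariant under the identity component of $K$. So it is a multiple of $v_\la^2$. Thus $|v_\la|$ attains its maximum at $eK$, and $eK\in\Omega$ for every admissible sequence. No $v_\la$ vanishes there, so $\fc=\fa$ and $d_a(\la,\fc;z)=\det P_a(\la+z)$.

Every point of the cone is at bounded distance from $\Gamma$, so (b) implies the stated condition. Conversely, if the distance tends to infinity, it is at least $c|\xi|^\delta$ for some $\delta>0$, by the Tarski--Seidenberg theorem \cite[Appendix A]{H2}. This gives (b), and also $|\det P_a(\la)|\ge c$ for large $\la$. The eigenvalues of $P_a(\la)$ grow polynomially and include those of $\widehat D(\mu_a+\la)$. So (a) holds.
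\end{proof}

Consider now $S^{2d-1}=U(d)/U(d-1)$, $d\ge2$. Here $\Gamma=\bN^2$, with highest weight functions $z_1^p\bar z_d^q$. A scalar invariant operator has eigenvalues $P(p,q)$.

\begin{corollary}
The operator is hypoelliptic if and only if the following conditions hold as $(p,q)\to\infty$ in $\bN^2$:
\begin{enumerate}
\item[\rm(i)] $|P(p,q)|\ge(p+q)^{-N}$ for some $N$;
\item[\rm(ii)] if $p/q$ and $q/p$ stay bounded, the distance from $(p,q)$ to the zeros of $P$ in $\bC^2$ tends to infinity;
\item[\rm(iii)] if $q/p\to0$, the distance from $p$ to the roots of $P(\cdot,q)$, divided by $\log p$, tends to infinity; and the same holds with the two variables interchanged.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $|z_1^p\bar z_d^q|$ is largest where $|z_1|^2=p/(p+q)$ and $|z_d|^2=q/(p+q)$. In case (ii), $\Omega$ contains a point where $z_1z_d\ne0$, so $\fc=\fa$. The logarithm can then be dropped, by the Tarski--Seidenberg theorem. If $q/p\to0$, then $L\subset U(1)\times U(d-1)$, $\Omega$ is the circle $|z_1|=1$, and $\fc$ is the $p$-axis.
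\end{proof}

For instance, the Kohn Laplacian has eigenvalues proportional to $q(p+d-1)$ \cite{Fo}. The polynomial $q(p+d-1)+c$ satisfies these conditions exactly when $c\ne0$. This is the counterpart on the sphere of Stein's example \cite{St}.

\section{An example}\label{sect:example}

In H\"ormander's theorem the distance to the zeros tends to infinity if and only if it grows like a power. We show that condition (b) cannot be replaced by either of these requirements.

Let $M=S^3\times S^3$ and $G=U(2)\times U(2)$, so that $\Gamma=\bN^4$, with coordinates $(p,q,p',q')$. On $S^3$, the quantities $p-q$ and $(p+q+1)^2$ are eigenvalues of invariant operators. They generate the polynomials invariant under $(p,q)\mapsto(-q-1,-p-1)$. Let $W_0$ be the group of order four generated by this reflection in the two factors. Given an irrational $\alpha>0$, set
$$
k=q^2+q'^2,\qquad P=(p-k^2)^4+(p'-k^2)^4+k^4(q-\alpha q')^2 .
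$$
Let $D_\alpha$ be the invariant operator with eigenvalues $\prod_{\w\in W_0}P\circ\w$. To apply Theorem \ref{main} we examine $P$ at the points of $W_0\Gamma$ of large norm $R$. Write $\varrho=|p-k^2|+|p'-k^2|$.

Suppose that $\varrho\ge k^2/2$. Then $\varrho\ge cR$ and $P\ge c\varrho^4$. A complex displacement of size $O(\log R)$ in the four variables changes $P$ by $o(\varrho^4)$. So these points impose no condition.

Suppose that $\varrho<k^2/2$. Then $p$ and $p'$ are positive and comparable to $k^2$. The point lies in $\Gamma$ itself, and $q,q'=O(R^{1/4})$. Hence $\Omega$ is a product of two circles and $\fc$ is the $(p,p')$-plane. By homogeneity, the distance to the zeros of $P$ in the directions $\fc_\bC$ is comparable to
$$
\varrho+k\,|q-\alpha q'|^{1/2},
$$
and $P$ is comparable to the fourth power of this quantity. It is smallest for $p=p'=k^2$. We conclude that $D_\alpha$ is hypoelliptic if and only if
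$$
\frac{m^4\dist(m\alpha,\bZ)}{(\log m)^2}\longrightarrow\infty\qquad\text{as }m\to\infty .
$$

For $s>0$, choose $\alpha$ so that the denominators of its continued fraction satisfy $m_{j+1}\asymp m_j^4/(\log m_j)^s$. Then (a) holds. The distance in (b) is always at least $c(\log R)^{\min(s/2,1)}$, and along one admissible sequence it is comparable to $(\log R)^{s/2}$. For $s=2$ the distance tends to infinity, but $D_\alpha$ is not hypoelliptic. For $s>2$ the operator $D_\alpha$ is hypoelliptic, although the distance is not bounded below by any positive power of $R$.

\end{document}
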